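\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DL}{\textsl{DL-Lite}}
\newcommand{\TL}[2]{\ensuremath{\textsl{T}^{\,*}_{#1}\DL^{\mathcal N}_{#2}}}
\newcommand{\core}{\textit{core}}
\newcommand{\krom}{\textit{krom}}
\newcommand{\bool}{\textit{bool}}
\newcommand{\some}{\Diamond^{*}}
\newcommand{\alw}{\Box^{*}}
\newcommand{\nxt}{{\bigcirc}}
\newcommand{\atl}[1]{\mathop{\geq #1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
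\newcommand{\TT}{\mathfrak T}
\newcommand{\hor}{\mathrel{H}}
\newcommand{\ver}{\mathrel{V}}
\newcommand{\blk}{\mathsf{blk}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\ph}{\mathsf{ph}}
\newcommand{\NP}{\textsc{NP}}
\newcommand{\PSpace}{\textsc{PSpace}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title{Lifespan Cardinalities Make Core Temporal \DL{}\\ Highly Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of the temporal \DL{} logics with the operators
`always' and `sometime' on roles, which Artale, Kontchakov, Ryzhikov and
Zakharyaschev designed to capture lifespan cardinalities in temporal conceptual
data models. They proved undecidability for Boolean concept inclusions and
conjectured that the core and Krom fragments are decidable. We refute the
conjecture for both fragments. With either `next time' or `always in the future'
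on concepts, satisfiability is $\Sigma^1_1$-complete, already for one fixed core
TBox whose only upper cardinality bounds state functionality. With undirected
operators only, the core and Krom fragments are \NP-complete. We also locate the
cause of undecidability. In the core fragment with `next time', upper lifespan
bounds alone make satisfiability $\Pi^0_1$-complete. Without such bounds, even the
Boolean logic with `since' and `until' is \PSpace-complete.
\end{abstract}

\section{Introduction}

This article has two goals. The first is to complete the complexity
classification of the temporal description logics (TDLs) with temporalised roles
introduced by \citet{AKRZ14}. The second is to find out which modelling constructs
make these logics undecidable. The Boolean operators turn out to be dispensable,
whereas upper bounds on lifespan cardinalities are essential.

A lifespan cardinality constraint in a temporal conceptual data model bounds the
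number of partners an object has in a relationship over its whole history. To
express such constraints, \citet{AKRZ14} extended temporal \DL{} with the roles
$\some R$ (`sometime $R$') and $\alw R$ (`always $R$'). Without these roles, their
logics are in \PSpace. With them, the Boolean logic remains decidable if concepts
use only the undirected operators `always' and `sometime'. It becomes undecidable
if concepts may use the next-time operator (\TL{X}{\bool}) or `always in the
future' and `always in the past' (\TL{FP}{\bool}). Both undecidability proofs use
disjunction to choose tiles and conjunction to recognise patterns. Neither is
available in the core fragment, which has only inclusion and disjointness axioms.
Accordingly, \citet[Section~7]{AKRZ14} conjectured that the core and Krom logics
with all of these operators, \TL{FPX}{\core} and \TL{FPX}{\krom}, are decidable.

Our main result is that the conjecture fails even for the smaller logics
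\TL{X}{\core} and \TL{FP}{\core}. It strengthens the known undecidability theorem
in four ways. The concept inclusions are core rather than Boolean. The only
temporal operator on concepts is `always in the future' (or, alternatively, `next
time'), and it occurs only on right-hand sides. The TBox is fixed, so the result
holds for data complexity. Finally, we obtain the exact degree of undecidability,
$\Sigma^1_1$. In particular, none of these logics has a sound and complete
effective proof system.

The reduction uses both lower and upper lifespan bounds, so we then examine the
two kinds separately. A second reduction shows that, in the presence of the
next-time operator, upper bounds alone suffice for undecidability of the core
fragment. In contrast, lower bounds and arbitrary number restrictions on $\alw R$
can be added to the Boolean logic with `since' and `until' without leaving \PSpace.

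Section~\ref{sec:logics} defines the logics, summarises the results and discusses
related work. Section~\ref{sec:main} proves the main theorem.
Section~\ref{sec:upper} deals with upper lifespan bounds, and
Section~\ref{sec:np} with the undirected operators. Open problems are collected in
Section~\ref{sec:concl}.

\section{Lifespan Cardinalities and Temporal Description Logic}\label{sec:logics}

\subsection{A Motivating Example}

Consider a company that issues badges to visitors. Its schema could contain the
following inclusions:
\begin{align*}
\textit{Visitor} &\sqsubseteq \exists\textit{holds}, &
\exists\textit{holds}^- &\sqsubseteq \textit{InUse}, &
\textit{InUse}\sqcap\textit{Void} &\sqsubseteq \bot,\\
\textit{Returned} &\sqsubseteq \Box_F\textit{Void}, &
\textit{InUse} &\sqsubseteq \exists\some\textit{checkedBy}, &
\atl2\some\textit{holds}^- &\sqsubseteq \bot.
\end{align*}
The first line states mandatory participation, typing and disjointness. The second
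contains a persistence constraint (a returned badge is void ever after), a lower
lifespan bound (a badge in use is checked at some time) and an upper lifespan bound
(a badge never changes hands).

Suppose further constraints ensured that a badge is held on exactly two
consecutive days. Then anyone who holds a badge today also holds one yesterday
\emph{or} tomorrow. Thus, a constraint on the short life of each badge yields a
disjunction at infinitely many moments in the life of a person. We shall see that
inclusions of the six forms above, together with inclusions between concept names,
can enforce arbitrary finite patterns in this way.

\subsection{Temporal \DL{} with Temporalised Roles}

We recall the definitions of \citet{AKRZ14}. A \emph{role} $R$ is a flexible or
rigid role name $S$, or its inverse $S^-$. \emph{Basic concepts} are given by
\[
B\ ::=\ \bot\ \mid\ A\ \mid\ \atl q R\ \mid\ \atl q\some R\ \mid\ \atl q\alw R,
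\]
where $A$ is a concept name and $q\ge1$ is written in binary. We write $\exists$
for $\atl1$.

An \emph{interpretation} $\I$ has a non-empty domain and gives extensions
$A^{\I(n)}$ and $S^{\I(n)}$ to concept and role names at each moment $n\in\Z$.
Rigid roles and object names do not change over time, and distinct object names
denote distinct elements. The \emph{temporalised roles} $\some R$ and $\alw R$
denote $\bigcup_nR^{\I(n)}$ and $\bigcap_nR^{\I(n)}$. These relations do not depend
on time, so there is no need to nest the two operators. A number restriction
$\atl q$ holds of the elements with at least $q$ successors. The \emph{timeline}
of a concept $C$ at an element $x$ is
\[
C[x]=\{n\in\Z\mid x\in C^{\I(n)}\}.
\]
All intervals below consist of integers. The temporal operators are strict:
$n\in(\nxt_FC)[x]$ iff $n+1\in C[x]$; $n\in(\Box_FC)[x]$ iff
$(n,\infty)\subseteq C[x]$; and $n\in(C\mathbin{\mathcal U}D)[x]$ iff
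$(n,k)\subseteq C[x]$ for some $k>n$ in $D[x]$. The past operators $\nxt_P$,
$\Box_P$ and $\mathcal S$ are their mirror images, $\alw C=\Box_F\Box_PC$ and
$\some C=\neg\alw\neg C$. For $d\in\Z$, $\nxt^d$ abbreviates $d$ copies of $\nxt_F$
or $-d$ copies of $\nxt_P$.

A \emph{TBox} is a finite set of inclusions $C\sqsubseteq D$, each meaning that
$C[x]\subseteq D[x]$ for all $x$. For example, $C\sqsubseteq\nxt^dD$ says that
$C[x]+d\subseteq D[x]$. An \emph{ABox} is a finite set of assertions $\nxt^nA(a)$,
$\nxt^n\neg A(a)$, $\nxt^nS(a,b)$ and $\nxt^n\neg S(a,b)$ about moments $n$ given
in unary. A \emph{knowledge base} (KB) $(\T,\A)$ is \emph{satisfiable} if the TBox
$\T$ and the ABox $\A$ have a common model.

In the logic \TL{\beta}{\alpha}, the index $\beta$ specifies the operators on
concepts: $\alw$ for $U$; $\Box_F,\Box_P$ for $FP$; $\nxt_F,\nxt_P$ for $X$; the
last four for $FPX$; and $\mathcal U,\mathcal S$ for $\mathcal{US}$. If
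$\alpha=\bool$, concepts may also use $\neg$ and $\sqcap$ freely. If
$\alpha=\core$, inclusions have the form $D_1\sqsubseteq D_2$ or
$D_1\sqcap D_2\sqsubseteq\bot$, where each $D_i$ is a basic concept prefixed by
temporal operators. If $\alpha=\krom$, the forms $D_1\sqsubseteq\neg D_2$ and
$\neg D_1\sqsubseteq D_2$ are also available.

We call a TBox \emph{plain} if all of its inclusions have the forms
\begin{gather*}
A\sqsubseteq A',\qquad A\sqcap A'\sqsubseteq\bot,\qquad A\sqsubseteq\exists R,
\qquad\exists R\sqsubseteq A,\\
A\sqsubseteq\Box_FA',\qquad A\sqsubseteq\exists\some R,\qquad
\atl2\some R\sqsubseteq\bot,
\end{gather*}
for concept names $A,A'$ and flexible roles $R$. Plain TBoxes belong to
\TL{FP}{\core}.

\subsection{Summary of the Results and Related Work}

Table~\ref{tab:results} gives the complexity of satisfiability for the twelve
logics with $\beta\in\{U,FP,X,FPX\}$. All of its lower bounds hold for a fixed TBox.

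\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}\hline
concept & \multicolumn{2}{c|}{$\beta\in\{FP,X,FPX\}$} &
\multicolumn{2}{c|}{$\beta=U$}\\\cline{2-5}
inclusions & previously & Corollary~\ref{cor:main} & previously &
Theorem~\ref{thm:np}\\\hline\hline
Bool & undecidable & $\Sigma^1_1$-complete & \NP-complete & \NP-complete\\\hline
Krom & conjectured decidable & $\Sigma^1_1$-complete & in \NP & \NP-complete\\\hline
core & conjectured decidable & $\Sigma^1_1$-complete & in \NP & \NP-complete\\\hline
\end{tabular}
\caption{Complexity of \TL{\beta}{\alpha}. The previous results are due to
\citet{AKRZ14}.}\label{tab:results}
\end{table}

The closest earlier result is the undecidability theorem of
\citet[Section~6.1]{AKRZ14}, and we take two ideas from its proof. One is to place
the rows of a tiling on domain elements linked by a role $R$ with functional
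$\some R$. The other is to draw a pattern on a fresh $S$-successor and copy it back
using functionality of $\some S^-$. What is new is that patterns can be chosen,
aligned and propagated without Booleans. Obtaining $\Sigma^1_1$-hardness from
tilings with a recurrence condition is the method of \citet{Harel86}. Our \PSpace{}
upper bound adapts the unravelling and time-shifting arguments of
\citet[Section~4]{AKRZ14}.

Other undecidability results for weak two-dimensional logics rely on constructs
that plain TBoxes lack. \citet{HK15} showed that one-variable first-order temporal
logic with counting to two is $\Sigma^1_1$-complete over $(\N,<)$ with constant
domains; their language has all the Booleans. Temporal \DL{} without number
restrictions is undecidable with Boolean role inclusions, and decidable with Horn
ones \citep{KRWZ20,AKKRWZ22}. Temporal extensions of $\mathcal{EL}$ with rigid
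roles, which have conjunction and qualified existential restrictions, are
undecidable with `eventually' \citep{AKLWZ07} and with only `next' and `previous'
\citep{BGT25}. In one dimension, by contrast, the core fragment of propositional
temporal logic with $\Box$-operators is \textsc{NLogSpace}-complete \citep{AKRZ13}.

\section{Directed Temporal Operators and Core Inclusions:\\ High Undecidability}
\label{sec:main}

\begin{theorem}\label{thm:main}
There is a plain TBox $\T$ such that the set of ABoxes $\A$ for which $(\T,\A)$ is
satisfiable is $\Sigma^1_1$-complete. Hardness holds for ABoxes that consist of
assertions $\nxt^nA(a)$ with one concept name $A$ and one object name $a$.
\end{theorem}

The upper bound holds for all the logics of Section~\ref{sec:logics}. Indeed, view
a model as a two-sorted first-order structure and take a countable elementary
substructure that contains all of $\Z$. This is again a model. Being a model of a
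given KB is an arithmetical property of the code of a countable interpretation, so
satisfiability is in $\Sigma^1_1$.

For the lower bound, we first fix a tiling problem. We then show how plain TBoxes
express finite patterns, how overlapping patterns generate a row of tiles, and how
rows are stacked.

\subsection{The Tiling Problem}

Let $\TT$ be a finite set of tiles, $H,V\subseteq\TT\times\TT$ and
$\TT_\infty\subseteq\TT$. A \emph{row} is an infinite word $t_0t_1\dots$ over $\TT$
with $t_j\hor t_{j+1}$ for all $j$ and $t_j\in\TT_\infty$ for infinitely many $j$.
A \emph{tiling} is a sequence of rows $t^i_0t^i_1\dots$, $i\in\N$, with
$t^i_j\ver t^{i+1}_j$ for all $i,j$. We need the following variant of the recurring
tiling problem, in which the tiles are fixed.

\begin{lemma}\label{lem:tiling}
There are $\TT$, $H$, $V$ and $\TT_\infty$ for which it is $\Sigma^1_1$-hard to
decide whether a given word $w\in\TT^+$ is a prefix of row $0$ of some tiling.
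\end{lemma}

\begin{proof}
By Kleene's normal form \citep[Chapter~16]{Rogers67}, there is a decidable
predicate $\rho$ such that the set of $n$ satisfying
$\exists f\,\forall k\ \rho(n,\langle f(0),\dots,f(k-1)\rangle)$ is
$\Sigma^1_1$-complete. Take a deterministic Turing machine whose cell $0$ holds a
marker $\vdash$ and is never visited, and whose other cells hold a read-only bit
and a work symbol, initially blank. Started at cell $1$ on the bits
$1^{n+1}00\,0^{f(0)}1\,0^{f(1)}1\dots$, it tests $\rho$ for $k=0,1,\dots$ and halts
iff a test fails. Let $\Gamma$ be the set of cell contents, which include the state
when the head is present. The next content of a cell is a function $g(a,b,c)$ of its
content $b$ and the contents $a,c$ of its neighbours, with
$g(a,{\vdash},c)={\vdash}$.

A tile is a tuple $(a,b,c,\varepsilon)\in\Gamma^3\times\{0,1\}$ in which $b$ does
not contain the halting state and, if $\varepsilon=1$, consists of just a bit and
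a blank. Two tiles $(a,b,c,\varepsilon)$ and $(a',b',c',\varepsilon')$ are related
by $H$ if $a'=b$, $b'=c$ and $\varepsilon\le\varepsilon'$, and by $V$ if
$b'=g(a,b,c)$. A tile is in $\TT_\infty$ if its $b$ has bit $1$. Let $w_n$ list the
tiles centred at cells $0,\dots,n+2$ of the initial configuration, with $\vdash$ as
the left neighbour of cell $0$ and with $\varepsilon=1$ in the last tile only. This
word does not depend on $f$.

If row $0$ of a tiling starts with $w_n$, then its $b$-components form the initial
configuration for $n$ and some $f$. Those of row $i$ form the configuration after
$i$ steps, so the machine does not halt. Conversely, a non-halting run for $n$ and
some $f$ gives such a tiling, with $\varepsilon=0$ outside row $0$.
\end{proof}

We fix these $\TT$, $H$, $V$ and $\TT_\infty$ for the rest of the section.

\subsection{Patterns without Booleans}

A \emph{condition} is a statement about the timelines of finitely many concept
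names at an element $x$ that is true whenever these timelines are all empty. A
plain TBox \emph{expresses} a condition if the following hold, where the symbols of
the TBox that do not occur in the condition are called \emph{auxiliary}:
\begin{description}
\item[(E$_1$)] the condition holds at every element of every model of the TBox;
\item[(E$_2$)] every interpretation in which the condition holds at all elements
can be turned into a model by interpreting the auxiliary symbols and adding
elements at which all other concept and role names are empty.
\end{description}
Auxiliary symbols are always chosen fresh. A plain inclusion is true at any element
at which its concept names are empty and which has no arrows of its role.
Therefore, the extensions in (E$_2$) for several conditions can be carried out one
after another. They preserve the other conditions and all plain inclusions over the
other symbols. So, once a condition is known to be expressible, we may use it as if
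it were an axiom.

We begin with two simple conditions. The first, written $A\leadsto B$, says that
$A[x]\ne\emptyset$ implies $B[x]\ne\emptyset$. It is expressed by
\[
A\sqsubseteq\exists\some P,\qquad\exists P\sqsubseteq B.
\]
For (E$_2$), put $(x,x)$ into $P$ at the moments in $B[x]$. The second, written
$A\preceq_dB$ for $d\ge0$, says that $n\le n'+d$ for all $n\in A[x]$ and
$n'\in B[x]$. It is expressed by
\[
B\sqsubseteq\Box_FN_0,\qquad N_k\sqsubseteq\Box_FN_{k+1}\quad(0\le k<d),\qquad
N_d\sqcap A\sqsubseteq\bot.
\]
Indeed, in every model $N_k[x]$ contains all $n$ such that $n>n'+k$ for some
$n'\in B[x]$. For (E$_2$), take exactly these moments.

\begin{lemma}\label{lem:frame}
Let $\ell\ge2$, and consider a finite list of requirements on $x$ and $m\in\Z$ of
the forms
\begin{description}
\item[(F$_1$)] $Y[x]\subseteq[m,\infty)$,
\item[(F$_2$)] $Y[x]\subseteq(-\infty,m+\ell)$,
\item[(F$_3$)] $m+F\subseteq Y[x]$ for some $F\in\F$,
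\end{description}
where the concept name $Y$ and the family $\F$ of subsets of $[0,\ell)$ may differ
from one requirement to another. Then the condition `if $A[x]\ne\emptyset$, then
some $m$ meets all the requirements' is expressible.
\end{lemma}

\begin{proof}
Take fresh concept names $M_0,\dots,M_{\ell-1}$ with
\[
A\leadsto M_i\quad(i<\ell),\qquad
M_i\preceq_0M_{i+1},\quad M_i\sqcap M_{i+1}\sqsubseteq\bot,\quad
M_{i+1}\preceq_1M_i\quad(i<\ell-1).
\]
Suppose $A[x]\ne\emptyset$. Then all $M_i[x]$ are non-empty, and $n'=n+1$ whenever
$n\in M_i[x]$ and $n'\in M_{i+1}[x]$. So there is $m$ with $M_i[x]=\{m+i\}$ for all
$i$. For (F$_1$) we add $M_0\preceq_0Y$, and for (F$_2$) we add
$Y\preceq_0M_{\ell-1}$.

For (F$_3$), call $C\subseteq[0,\ell)$ a \emph{transversal} if it meets every
member of $\F$. For each transversal $C$, take a fresh concept name $W_C$ with
\[
A\leadsto W_C,\qquad M_0\preceq_0W_C,\qquad W_C\preceq_0M_{\ell-1},\qquad
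W_C\sqcap M_i\sqsubseteq\bot\quad(i\notin C),\qquad W_C\sqsubseteq Y.
\]
Then $Y[x]$ meets $m+C$ for every transversal $C$. Hence the set
$\{i\in[0,\ell)\mid m+i\notin Y[x]\}$ is not a transversal. It is thus disjoint
from some $F\in\F$, which gives (F$_3$).

For (E$_2$), leave the $M_i$ and $W_C$ empty at $x$ if $A[x]=\emptyset$. Otherwise,
take the $m$ and the sets $F$ given by the condition, and put $M_i[x]=\{m+i\}$ and
$W_C[x]=m+(C\cap F)$.
\end{proof}

Lemma~\ref{lem:frame} places one pattern on an element. To place infinitely many,
we draw each of them on a separate successor.

\begin{lemma}\label{lem:cover}
Let $X$ be a concept name, $\ell\ge2$ and $\F$ a family of subsets of $[0,\ell)$.
The following conditions are expressible:
\begin{description}
\item[$\mathsf{Cover}(X,\ell,\F)$:] for every $p\in X[x]$, there are $m$ and
$F\in\F$ with $m\le p<m+\ell$ and $m+F\subseteq X[x]$;
\item[$\mathsf{Recur}(X,\ell,\F)$:] for every $p\in X[x]$, there are $m$ and
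$F\in\F$ with $p<m+\ell$ and $m+F\subseteq X[x]$.
\end{description}
\end{lemma}

\begin{proof}
Take a fresh role name $S$ and a fresh concept name $Y$ with
\[
X\sqsubseteq\exists S,\qquad\exists S\sqsubseteq X,\qquad
Y\sqsubseteq\exists S^-,\qquad\exists S^-\sqsubseteq Y,\qquad
\atl2\some S^-\sqsubseteq\bot.
\]
Add the condition of Lemma~\ref{lem:frame} with $A=Y$ and the requirements
(F$_1$)--(F$_3$) for $Y$ and $\F$, omitting (F$_1$) in the case of
$\mathsf{Recur}$.

Let $p\in X[x]$ in a model, and let $y$ be an $S$-successor of $x$ at $p$. Then $x$
is the only $S$-predecessor that $y$ ever has, and so
$p\in Y[y]\subseteq(\exists S)[x]\subseteq X[x]$. The $m$ and $F$ provided for $y$
are as required.

For (E$_2$), consider each $x$ and $p\in X[x]$, with $m$ and $F$ given by the
condition. Add a new element $y$ with $Y[y]=\{p\}\cup(m+F)$, and put $(x,y)$ into
$S$ at exactly these moments. Leave $Y$ empty at the old elements. Then
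$(\exists S)[x]=X[x]$, and $y$ meets the requirements with the same $m$.
\end{proof}

\subsection{Encoding Rows}

The condition $\mathsf{Cover}$ has two weaknesses. It only says that certain
moments \emph{belong} to a timeline, and it can be satisfied by finite timelines.
We overcome the first by writing the zeros and the ones of a binary word on two
disjoint timelines. We overcome the second by covering each timeline with two
staggered families of patterns, so that one of them always reaches beyond the part
already determined.

For a finite or infinite binary word $z$ and $b\in\{0,1\}$, let $[z]_b$ be the set
of positions of $b$ in $z$, counted from $0$. We use four encodings of tiles,
indexed by $r\in\Z_4$; row $i$ will use the encoding $i\bmod4$. Fix an order on
$J=\{\sharp,0,1\}\cup(\Z_4\times\TT)$, and let $s=|J|+2$ and $L=3s$. For $t\in\TT$,
put
\[
D_r(t)=\begin{cases}
\{(r,t)\},&r\text{ even},\\
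\{(r,t)\}\cup\{(r-1,u)\mid u\ver t\}\cup\{(r+1,u)\mid t\ver u\},&r\text{ odd}.
\end{cases}
\]
The \emph{$r$-block} with \emph{phase} $\varphi\in\{\sharp,0,1\}$ and tile $t$ is
the word
\[
\blk_r(\varphi,t)=0^s\,1^s\,0\,\chi\,1
\]
of length $L$, where $\chi\in\{0,1\}^{|J|}$ is the characteristic word of
$\{\varphi\}\cup D_r(t)$. Let $b(r)=1$ for even $r$ and $b(r)=0$ for odd $r$.
Blocks have the following properties:
\begin{description}
\item[(B$_1$)] in a concatenation of blocks, every occurrence of the word $b^s$
starts at a position $kL+bs$ with $k\ge0$;
\item[(B$_2$)] if $z,z'$ are $r$-blocks and $[z]_b\subseteq[z']_b$ for some $b$,
then $z=z'$;
\item[(B$_3$)]
$[\blk_r(\varphi,t)]_{b(r)}\subseteq[\blk_{r+1}(\varphi',t')]_{b(r)}$ iff
$\varphi=\varphi'$ and $t\ver t'$.
\end{description}
For (B$_1$), no run of equal bits crosses a border between the parts $0^s$, $1^s$
and $0\chi1$, and the last part has length $s$ and contains both bits. For
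(B$_2$), the set $\{\varphi\}\cup D_r(t)$ has exactly one phase and exactly one
pair with first component $r$, so distinct sets of this form are incomparable. For
(B$_3$), the inclusion says that $\varphi=\varphi'$ and, in addition,
$(r,t)\in D_{r+1}(t')$ if $r$ is even, or $(r+1,t')\in D_r(t)$ if $r$ is odd. Each
of these memberships is equivalent to $t\ver t'$.

Let $\ph(0)=\sharp$ and $\ph(j)=j\bmod2$ for $j\ge1$. For a finite or infinite word
$w=t_0t_1\dots$ over $\TT$, put
\[
\code_r(w)=\blk_r(\ph(0),t_0)\ \blk_r(\ph(1),t_1)\ \dots
\]
Take concept names $X_r^0$ and $X_r^1$. We say that $x$ \emph{$r$-carries} a row
$w$ \emph{from} $m$ if
\[
X_r^b[x]=m+[\code_r(w)]_b\qquad\text{for }b=0,1.
\]

\begin{lemma}\label{lem:row}
For each $r\in\Z_4$, the condition `either $X_r^0[x]=X_r^1[x]=\emptyset$, or $x$
$r$-carries some row from some moment' is expressible.
\end{lemma}

\begin{proof}
We omit the index $r$. For $b,\pi\in\{0,1\}$, define
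\begin{align*}
\F^b_{\mathit{init}}&=\{[\code(t_0t_1t_2)]_b\mid t_0\hor t_1\hor t_2\},\\
\F^b_\pi&=\{[\blk(\ph(i),t)\,\blk(\ph(i+1),t')]_b\mid t\hor t',\text{ and }i=0
\text{ or }i\bmod2=\pi\},\\
\F_\infty&=\{[\blk(\varphi,t)]_1\mid t\in\TT_\infty,\ \varphi\in\{\sharp,0,1\}\}.
\end{align*}
The TBox consists of the following parts, for all $b,\pi\in\{0,1\}$:
\begin{enumerate}
\item $X^0\sqcap X^1\sqsubseteq\bot$ and $X^b\sqsubseteq A$, for a fresh $A$;
\item one instance of Lemma~\ref{lem:frame} for $A$ and $\ell=3L$, with the four
requirements (F$_1$) for $X^0$ and $X^1$, (F$_3$) for $X^0,\F^0_{\mathit{init}}$,
and (F$_3$) for $X^1,\F^1_{\mathit{init}}$;
\item $\mathsf{Cover}(X^b,2L,\F^b_\pi)$;
\item $\mathsf{Recur}(X^1,L,\F_\infty)$.
\end{enumerate}

To show (E$_2$), put $A[x]=X^0[x]\cup X^1[x]$, and suppose $x$ carries a row.
Parts 1, 2 and 4 clearly hold. In part 3, a moment in block $j$ is covered by
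blocks $j,j+1$ if $j=0$ or $j\bmod2=\pi$, and by blocks $j-1,j$ otherwise.

To show (E$_1$), take an element $x$ of a model with $X^0[x]\cup X^1[x]\ne\emptyset$,
and let $m$ be given by part 2. We use the following observation:
\begin{itemize}
\item[$(*)$] if $z_0,z_1$ are blocks and $n+[z_b]_b\subseteq X^b[x]$ for $b=0,1$,
then $z_0=z_1$ and $X^b[x]\cap[n,n+L)=n+[z_0]_b$ for $b=0,1$.
\end{itemize}
Indeed, the two timelines are disjoint, so $[z_1]_1\cap[z_0]_0=\emptyset$. This
means $[z_1]_1\subseteq[z_0]_1$, and $z_0=z_1$ by (B$_2$). The two disjoint
timelines then contain complementary parts of $[n,n+L)$.

We construct tiles $t_0\hor t_1\hor\cdots$ such that, for all $j\ge2$,
\begin{equation}\label{eq:known}
X^b[x]\cap(-\infty,m+(j+1)L)=m+[\code(t_0\dots t_j)]_b\qquad\text{for }b=0,1.
\end{equation}
For $j=2$, this follows from part 2 by applying $(*)$ to each of the three blocks.

Assume \eqref{eq:known} for some $j\ge2$. Let $\pi=j\bmod2$ and fix $b$. The moment
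$p=m+jL+bs$ belongs to $X^b[x]$. By part 3, there are $m'$ and blocks
$z=\blk(\ph(i),t)$ and $z'=\blk(\ph(i+1),t')$, as in the definition of $\F^b_\pi$,
such that
\[
m'\le p<m'+2L\qquad\text{and}\qquad m'+[zz']_b\subseteq X^b[x].
\]
In particular, $X^b[x]$ contains the $s$ consecutive moments starting at $m'+bs$.
They all lie in the range described by \eqref{eq:known}, since
$m'+bs+s\le m+jL+3s$. By (B$_1$), $m'=m+kL$ for some $k\ge0$, and the bounds on
$m'$ leave only $k=j-1$ and $k=j$. By \eqref{eq:known} and (B$_2$),
$z=\blk(\ph(k),t_k)$. The phase of $z$ is $\sharp$ or $\pi$, whereas
$\ph(j-1)=1-\pi$ because $j\ge2$. Hence $k=j$. It follows that $t=t_j$, that $z'$
has phase $\ph(j+1)$, and that
\[
m+(j+1)L+[z']_b\subseteq X^b[x].
\]
By $(*)$, the blocks $z'$ obtained for $b=0$ and $b=1$ coincide. Taking their tile
as $t_{j+1}$, we get $t_j\hor t_{j+1}$ and \eqref{eq:known} for $j+1$.

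Thus, $X^b[x]=m+[\code(t_0t_1\dots)]_b$. As $X^1[x]$ is unbounded, part 4 gives
arbitrarily large $m'$ with $m'+[z]_1\subseteq X^1[x]$ for a block $z$ whose tile
is in $\TT_\infty$. By (B$_1$) and (B$_2$), $m'=m+kL$ and this tile is $t_k$. So
$t_0t_1\dots$ is a row.
\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\T$ consist of the four TBoxes of Lemma~\ref{lem:row} and the following
inclusions, for $r\in\Z_4$:
\begin{equation}\label{eq:link}
X_r^{b(r)}\sqsubseteq\exists R_r,\qquad\atl2\some R_r\sqsubseteq\bot,\qquad
\exists R_r^-\sqsubseteq X_{r+1}^{b(r)}.
\end{equation}
For $w\in\TT^+$, let $\A_w=\{\nxt^nX_0^1(a)\mid n\in[\code_0(w)]_1\}$. By
Lemma~\ref{lem:tiling}, it suffices to show that $(\T,\A_w)$ is satisfiable iff $w$
is a prefix of row $0$ of a tiling.

$(\Rightarrow)$ In a model, $a$ $0$-carries a row from some $m$. By the ABox and
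(B$_1$), $0=m+kL$ for some $k\ge0$. By (B$_2$), the blocks of $\code_0(w)$ are the
blocks $k,k+1,\dots$ of the code of this row. Only block $0$ has phase $\sharp$, so
$k=0$ and the row starts with $w$.

Now suppose $x$ $r$-carries a row $t_0t_1\dots$ from $0$, and let $b=b(r)$. By
\eqref{eq:link}, $x$ has the same $R_r$-successor $y$ at all moments in $X_r^b[x]$,
and so $X_r^b[x]\subseteq X_{r+1}^b[y]$. Hence $y$ $(r+1)$-carries a row
$t'_0t'_1\dots$ from some $m'$. By (B$_1$), $0=m'+kL$ for some $k\ge0$. By
(B$_3$), $\ph(j)=\ph(j+k)$ and $t_j\ver t'_{j+k}$ for all $j$. Taking $j=0$ gives
$k=0$. Repeating this argument, we obtain a tiling.

$(\Leftarrow)$ Given a tiling, take elements $x_0=a,x_1,x_2,\dots$. For
$r=i\bmod4$, let $x_i$ $r$-carry row $i$ from $0$, and put $(x_i,x_{i+1})$ into
$R_r$ at the moments in $X_r^{b(r)}[x_i]$. Leave everything else empty. This
interpretation satisfies $\A_w$, the four conditions of Lemma~\ref{lem:row} and, by
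(B$_3$), the inclusions \eqref{eq:link}. By (E$_2$), it extends to a model of
$(\T,\A_w)$.
\end{proof}

\begin{corollary}\label{cor:main}
For all $\alpha\in\{\core,\krom,\bool\}$ and $\beta\in\{FP,X,FPX\}$, satisfiability
of \TL{\beta}{\alpha} KBs is $\Sigma^1_1$-complete, even for a fixed TBox.
\end{corollary}

\begin{proof}
Only the lower bound for $\beta=X$ remains to be shown. Replace each
$A\sqsubseteq\Box_FA'$ in $\T$ by $A\sqsubseteq\nxt_FN$, $N\sqsubseteq\nxt_FN$ and
$N\sqsubseteq A'$, for a fresh $N$. These inclusions imply the original one.
Conversely, a model of the original one satisfies them if $N[x]$ is the set of
moments strictly later than some moment in $A[x]$.
\end{proof}

\begin{remark}\label{rem:krom}
Lower lifespan bounds occur in $\T$ only in the conditions $A\leadsto B$. In
\TL{FP}{\krom}, they can be replaced by $\neg B'\sqsubseteq B$ and
$A\sqsubseteq\neg\Box_F\Box_PB'$, where the fresh name $B'$ stands for the
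complement of $B$. So this logic is $\Sigma^1_1$-complete even if temporalised
roles occur only in inclusions $\atl2\some R\sqsubseteq\bot$.
\end{remark}

\section{Upper Lifespan Bounds}\label{sec:upper}

\subsection{Upper Bounds Only: Undecidability}

An inclusion $A\sqsubseteq\exists\some R$ brings a form of `eventually' into the
core fragment, and one might hope to save the conjecture by forbidding it. This
does not help. An upper lifespan bound $k$ splits a timeline among $k$ successors,
which is enough to express $k$-colourability.

\begin{theorem}\label{thm:upper}
Satisfiability is $\Pi^0_1$-complete for \TL{X}{\core} KBs in which temporalised
roles occur only in inclusions of the form $\atl q\some R\sqsubseteq\bot$.
\end{theorem}

\begin{proof}
Such a KB translates into a two-sorted first-order sentence in which time has a
constant $0$ and a bijection $\sigma$ for `next', and all quantifiers over time are
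universal. Any model of this sentence gives a model of the KB, whose state at $n$
is the one at $\sigma^n(0)$. So satisfiability is in $\Pi^0_1$.

For the lower bound, we use the $\Pi^0_1$-hard problem of whether a given finite
set $\TT$ of tiles with relations $H$ and $V$ tiles the plane \citep{Berger66}. A
\emph{line} is a sequence $(t_j)_{j\in\Z}$ of tiles with $t_j\hor t_{j+1}$. By
compactness, the plane can be tiled iff there are lines $t^0,t^1,\dots$ with
$t^i_j\ver t^{i+1}_j$ for all $i\in\N$ and $j\in\Z$. Let $k=|\TT|$.

\step1 We define a graph whose $(k+1)$-colourings correspond to lines. The colours
are $\star,0,1,\dots,k-1$. Let $W$ consist of the \emph{permanent} types $g_\gamma$,
for each colour $\gamma$, and $c_t,d_t,e_t$, for $t\in\TT$, together with the
\emph{optional} types $c'_t,e'_t$, for $t\in\TT$. The vertex set is $W\times\Z$.
For each $j$, we join $(v,j)$ and $(v',j)$ for the following pairs of types:
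\begin{itemize}
\item $g_\gamma$ and $g_\delta$, for $\gamma\ne\delta$;
\item $c_t$ and $g_0$; each of $d_t,e_t,c'_t,e'_t$ and each of
$g_1,\dots,g_{k-1}$;
\item $c_t$ and $c_u$, for $t\ne u$; $c_t$ and $d_t$; $d_t$ and $e_t$; $c'_t$ and
$e'_t$;
\item each of $c'_t,e'_t$ and $c_u$, unless $t\ver u$.
\end{itemize}
We also join $(g_\gamma,j)$ to $(g_\delta,j+1)$ for $\gamma\ne\delta$, and
$(e_t,j)$ to $(c_u,j+1)$ unless $t\hor u$. Note that every edge joins vertices of
different types.

A set of vertices \emph{offers} $(t,j)$ if it contains $(c_t,j)$ and $(e_t,j)$. It
\emph{demands} $(t,j)$ if it contains $(c'_t,j)$ and $(e'_t,j)$. A line $(t_j)$
\emph{suits} a set $U$ of vertices if $t\ver t_j$ whenever $U$ demands $(t,j)$. We
claim the following.
\begin{description}
\item[(G$_1$)] If $U$ contains all permanent vertices and is covered by at most
$k+1$ independent sets, then some line $(t_j)$ suits $U$, and one of these sets
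offers $(t_j,j)$ for all $j$.
\item[(G$_2$)] If a line $(t_j)$ suits $U$, then $U$ is a union of $k+1$
independent sets that offer only pairs of the form $(t_j,j)$.
\end{description}
For (G$_1$), colour each vertex of $U$ by a set that contains it. The vertices
$(g_\gamma,j)$ use all $k+1$ colours for each $j$, and their colours do not depend
on $j$. Name the colour of $(g_\gamma,j)$ by $\gamma$. For each $j$, the $k$
vertices $(c_t,j)$ form a clique avoiding colour $0$, so one of them,
$(c_{t_j},j)$, has colour $\star$. Vertices of types $d_t,e_t,c'_t,e'_t$ have colour
$\star$ or $0$. Hence $(d_{t_j},j)$ has colour $0$ and $(e_{t_j},j)$ has colour
$\star$, which gives $t_j\hor t_{j+1}$. If $U$ demands $(t,j)$, then $(c'_t,j)$ or
$(e'_t,j)$ has colour $\star$, which gives $t\ver t_j$.

For (G$_2$), we colour the vertices with second component $j$ as follows. Type
$g_\gamma$ gets $\gamma$. Types $c_{t_j},d_{t_j},e_{t_j}$ get $\star,0,\star$. For
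$t\ne t_j$, the $c_t$ get distinct colours from $1,\dots,k-1$, while $d_t$ gets
$\star$ and $e_t$ gets $0$. The optional vertices of $U$ get $0$, except that $e'_t$
gets $\star$ if $U$ demands $(t,j)$. This colouring is proper, and $c_t,e_t$ share a
colour only if $t=t_j$.

\step2 We place the graph on the time axis in two ways. Let $f$ map $W$ injectively
to powers of $2$. Then $f(v')-f(v)$ determines $v$ and $v'$ whenever $v\ne v'$.
Take distinct primes $p_0,p_1>2\max f$, and let $N=p_0p_1$. For $r\in\{0,1\}$ and
$m\in\Z$, put $\bar r=1-r$ and
\[
\theta_{r,m}(v,j)=m+jN+p_rf(v).
\]
The difference $\theta_{r,m}(v',j')-\theta_{r,m}(v,j)$ equals
$p_r\bigl((j'-j)p_{\bar r}+f(v')-f(v)\bigr)$. By the choice of $p_{\bar r}$, it
determines $j'-j$ and $f(v')-f(v)$. So $\theta_{r,m}$ is injective, and
\begin{description}
\item[(D)] if $v\ne v'$, then $\theta_{r,m}(v',j')-\theta_{r,m}(v,j)$ determines
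$v$, $v'$ and $j'-j$.
\end{description}
Let $\Delta_r$ be the finite set of these differences for adjacent vertices. By
(D), a set of vertices is independent iff no two points of its image differ by a
number in $\Delta_r$.

\step3 The KB has the ABox $\{E_1(a)\}$ and the following inclusions, for $r=0,1$:
\begin{gather}
\atl{(p_r+1)}\some P_r\sqsubseteq\bot,\quad\exists P_r^-\sqsubseteq K_r,\quad
K_r\sqsubseteq\nxt^{p_r}K_r,\quad K_r\sqcap\nxt^dK_r\sqsubseteq\bot\ \ (0<d<p_r),
\label{eq:split}\\
\exists P_r^-\sqsubseteq\exists Q_r,\quad\atl{(k+2)}\some Q_r\sqsubseteq\bot,\quad
\exists Q_r^-\sqcap\nxt^d\exists Q_r^-\sqsubseteq\bot\ \ (d\in\Delta_r),
\label{eq:colour}\\
\exists Q_r^-\sqsubseteq E_r,\quad E_r\sqsubseteq\nxt^{\pm p_r}E_r,\quad
E_r\sqsubseteq\nxt^{p_{\bar r}f(v)}\exists P_{\bar r}\ \ (v\text{ permanent}),
\label{eq:perm}\\
\exists Q_r^-\sqsubseteq\nxt^{p_{\bar r}f(v')-p_rf(v)}\exists P_{\bar r}\ \
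\bigl((v,v')=(c_t,c'_t)\text{ or }(e_t,e'_t),\ t\in\TT\bigr).
\label{eq:opt}
\end{gather}
Intuitively, \eqref{eq:split} splits a timeline into residue classes,
\eqref{eq:colour} colours each class, and \eqref{eq:perm}--\eqref{eq:opt} build
new copies of the graph from each colour, turning offers into demands.

Suppose the KB has a model. Say that $x$ \emph{$r$-presents} $U$ if $U$ contains
all permanent vertices, $\theta_{r,0}(U)\subseteq(\exists P_r)[x]$, and
$(\exists P_r)[x]$ meets every residue class modulo $p_r$. By \eqref{eq:perm}, $a$
$0$-presents the set of permanent vertices.

Let $x$ $r$-present $U$. By \eqref{eq:split}, $x$ has at most $p_r$ successors via
$\some P_r$, and each of them is linked to $x$ within a single residue class. So
each class has exactly one such successor. The successor $y$ for the class $p_r\Z$
satisfies $\theta_{r,0}(U)\subseteq(\exists P_r^-)[y]$. By \eqref{eq:colour}, the
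sets $\theta_{r,0}^{-1}((\exists Q_r^-)[z])$, for the at most $k+1$ successors $z$
of $y$ via $\some Q_r$, are independent and cover $U$. By (G$_1$), some line
$(t_j)$ suits $U$, and the set of some $z$ offers all $(t_j,j)$. By
\eqref{eq:perm}, $E_r[z]\supseteq p_r\Z$, and so $(\exists P_{\bar r})[z]$ contains
$p_{\bar r}f(v)+p_r\Z$ for each permanent $v$. Together with \eqref{eq:opt}, this
shows that $z$ $\bar r$-presents a set that demands all $(t_j,j)$. Iterating, we
obtain the required lines $t^0,t^1,\dots$.

Conversely, suppose such lines are given. We build a tree-shaped model in which
every element $z$ of even depth has a label $(r,m,Y,i)$, where $Y$ is an
independent set that offers only pairs $(t^i_j,j)$, and
\[
(\exists Q_r^-)[z]=\theta_{r,m}(Y),\qquad E_r[z]=m+p_r\Z.
\]
The root $a$ has the label $(1,0,\emptyset,0)$. Given such a $z$, let $Z$ be the
set of moments at which \eqref{eq:perm} and \eqref{eq:opt} require
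$\exists P_{\bar r}$ at $z$. The moments required on account of a type $v$
(permanent or optional) lie in $m+p_{\bar r}f(v)+p_r\Z$, and these classes are
disjoint for distinct types. The numbers $m_h=m+hp_r$, for $0\le h<p_{\bar r}$,
represent all residues modulo $p_{\bar r}$. Therefore,
\[
Z\cap(m_h+p_{\bar r}\Z)=\theta_{\bar r,m_h}(U_h)
\]
for some set $U_h$ of vertices. If $U_h$ demands $(t,j)$ then, by \eqref{eq:opt},
$\theta_{r,m}(Y)$ contains $\theta_{r,m_h}(c_t,j)$ and $\theta_{r,m_h}(e_t,j)$. By
(D), these two points are the $\theta_{r,m}$-images of vertices of types $c_t$ and
$e_t$. Hence $m_h\equiv m\pmod N$, so $h=0$ and $Y$ offers $(t,j)$, which gives
$t=t^i_j$. Thus, the line $t^{i+1}$ suits every $U_h$.

For each $h$, give $z$ a new $P_{\bar r}$-successor $y_h$ at the moments in
$\theta_{\bar r,m_h}(U_h)$, and put $K_{\bar r}[y_h]=m_h+p_{\bar r}\Z$. For each of
the $k+1$ sets $Y'$ provided for $U_h$ by (G$_2$), give $y_h$ a new
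$Q_{\bar r}$-successor at the moments in $\theta_{\bar r,m_h}(Y')$, with the label
$(\bar r,m_h,Y',i+1)$. All other concept names are left empty. In the limit, we
obtain a model of \eqref{eq:split}--\eqref{eq:opt}.
\end{proof}

\subsection{No Upper Bounds: \PSpace-completeness}

A KB has \emph{no upper lifespan bounds} if every $\atl q\some R$ with $q\ge2$
occurs in it only positively. This means under an even number of negations, where
$C\sqsubseteq D$ is read as $\neg(C\sqcap\neg D)$. The concepts $\exists\some R$,
$\atl qR$ and $\atl q\alw R$ may occur anywhere.

\begin{theorem}\label{thm:pspace}
Satisfiability of \TL{\mathcal{US}}{\bool} KBs with no upper lifespan bounds is
\PSpace-complete.
\end{theorem}

\begin{proof}
Hardness holds without temporalised roles \citep[Section~4.4]{AKRZ14}. The idea for
the upper bound is that an arrow which does not hold at all moments can be replaced
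by separate arrows, each holding at a single moment.

Let $\K=(\T,\A)$. We may assume that $\A$ mentions an object name. After replacing
each $\exists\some R$ by the equivalent $\some\exists R$, all concepts
$\atl q\some R$ occur positively. Let $q_0\ge1$ bound the numbers in $\T$.

A \emph{skeleton} $\J$ interprets the role names over the object names of $\A$ as
follows. Each arrow $S(a,b)$ that is asserted in $\A$ at some moment holds either
at all moments or at exactly the asserted ones, and there are no other arrows. We
require that $\J$ respect rigidity and the negative role assertions. A \emph{guess}
consists of a skeleton and two sets $\R_\Box$ and $\R_\Diamond$ of roles of $\K$,
both closed under inverses, with no rigid role in $\R_\Diamond$.

Given a guess, a \emph{profile} consists of timelines for the concept names and
numbers $u_R,v_R(n)\in[0,q_0]$, for all roles $R$ of $\K$ and $n\in\Z$, such that
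$u_R=0$ for $R\notin\R_\Box$ and $v_R(n)=0$ for $R\notin\R_\Diamond$. It describes
an element with $u_R$ permanent $R$-successors and, for each $n$, $v_R(n)$
successors that are linked to it at $n$ only. Its numbers of $\alw R$-successors,
$R$-successors at $n$, and $\some R$-successors are
\begin{equation}\label{eq:counts}
u_R,\qquad u_R+v_R(n),\qquad u_R+\textstyle\sum_nv_R(n).
\end{equation}
A profile is \emph{good} if $\T$ holds at all moments when number restrictions are
evaluated by \eqref{eq:counts}. It is \emph{good for $a$} if $\T$ and the concept
assertions about $a$ hold when the corresponding numbers of successors of $a$ in
$\J$ are added to \eqref{eq:counts}. Good profiles are closed under shifts in time.
We claim that $\K$ is satisfiable iff, for some guess,
\begin{description}
\item[(P$_1$)] every object name $a$ of $\A$ has a profile that is good for $a$;
\item[(P$_2$)] every $R\in\R_\Box$ has a good profile with $u_R>0$, and every
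$R\in\R_\Diamond$ has a good profile with $v_R(0)>0$.
\end{description}

$(\Rightarrow)$ Let $\I$ be a model. Make an asserted arrow permanent in $\J$ iff
it is permanent in $\I$. Let $\R_\Box$ contain the roles with non-empty $\alw R$,
and $\R_\Diamond$ those with $\some R\ne\alw R$ in $\I$. For an element $x$, take
its timelines, let $u_R$ count its $\alw R$-successors, and let $v_R(n)$ count its
other $R$-successors at $n$, truncating both at $q_0$. Up to the threshold $q_0$,
the first two numbers in \eqref{eq:counts} are the true ones, and the third is at
least the true one. The temporal operators are monotone, so this profile is good by
positivity. This gives (P$_2$). For (P$_1$), we do the same with $x=a^\I$, counting
at each moment only the arrows that are absent from $\J$.

$(\Leftarrow)$ Start with $\J$ and the profiles from (P$_1$). For each element and
each role $R$, add $u_R$ new permanent $R$-successors, each with a good profile in
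which $u_{R^-}>0$. For each $n$, add $v_R(n)$ new $R$-successors at moment $n$
only, each with a good profile in which $v_{R^-}(n)>0$. Such profiles exist by
(P$_2$) and shifting. Treat the new elements in the same way, counting the arrow to
the parent as one of the required arrows. In the limit, each element has exactly
the numbers of successors with which its profile was evaluated. Rigid roles remain
rigid, and no arrows between named objects are added. So we obtain a model of $\K$.

It remains to check in polynomial space that a required profile exists. Guess the
$u_R$ and numbers $k_R\le q_0$, and evaluate $\atl q\some R$ with $k_R$ in place of
$\sum_nv_R(n)$, subject to $\sum_nv_R(n)\ge k_R$. This is sound by positivity, and
complete because we can take $k_R=\min(q_0,\sum_nv_R(n))$. The inequality holds iff
there is a counter $c_R\colon\Z\to[0,q_0]$ that equals $0$ at some moment, equals
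$k_R$ at a later one, and satisfies $c_R(n+1)\le c_R(n)+v_R(n)$ for all $n$.
Represent $v_R$ and $c_R$ in binary by propositional variables. The numbers of
successors in $\J$ are constant outside the moments named in $\A$, which are given
in unary. So all the requirements on the profile can be written as a propositional
formula with $\mathcal U$ and $\mathcal S$ of polynomial size. Satisfiability of
such formulas over $(\Z,<)$ is in \PSpace{} \citep{SC85,Reynolds10}. All guesses
have polynomial size, which completes the proof.
\end{proof}

\section{Undirected Temporal Operators: \NP-completeness}\label{sec:np}

\citet[Section~6.2]{AKRZ14} proved that \TL{U}{\bool} is \NP-complete, with hardness
inherited from the Booleans. They also observed that lifespan bounds cause
non-determinism in core TBoxes. We complete Table~\ref{tab:results} by turning this
observation into a lower bound.

\begin{theorem}\label{thm:np}
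For all $\alpha\in\{\core,\krom,\bool\}$, satisfiability of \TL{U}{\alpha} KBs is
\NP-complete, even for a fixed TBox with no temporal operators on concepts.
\end{theorem}

\begin{proof}
The upper bound follows from the result just quoted. For the lower bound, we reduce
3SAT with three distinct literals per clause. The TBox is
\[
C\sqsubseteq\exists R,\qquad\atl4\some R\sqsubseteq\bot,\qquad
\exists R^-\sqsubseteq\exists P,\qquad\atl2\some P\sqsubseteq\bot,\qquad
\atl2P^-\sqsubseteq\bot.
\]
Take distinct object names for all clauses $c$, literals $l$ and variables. Let
$o_l$ name the variable of $l$, and let $n_l=1$ if $l$ is positive and $n_l=2$
otherwise. The ABox contains $C(c)$ for each clause $c$, $\nxt^{n_l}R(c,l)$ for each
literal $l$ of $c$, and $\nxt^{n_l}P(l,o_l)$ for each literal $l$.

In a model, every clause has an $R$-successor at moment $0$, which must be one of
its three literals $l$. Then $P(l,o_l)$ holds at $0$. By the last inclusion, this
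cannot happen for two complementary literals, so the formula is satisfiable.
Conversely, given a satisfying assignment, take the facts in the ABox and add, at
moment $0$, the arrows $P(l,o_l)$ for all true literals $l$ and $R(c,l)$ for one
true literal $l$ of each clause $c$. The result is a model.
\end{proof}

\section{Conclusions}\label{sec:concl}

Without temporalised roles, passing from Boolean to core inclusions lowers the
complexity of temporal \DL. We have shown that, with temporalised roles, it makes
no difference. All the logics with a directed temporal operator are
$\Sigma^1_1$-complete, and all those with only undirected operators are
\NP-complete. For conceptual modelling, this means that dropping covering
constraints does not make lifespan cardinalities safe to combine with evolution
constraints: persistence is already too much. Dropping the upper lifespan bounds,
however, restores \PSpace{} reasoning with covering and all evolution constraints.

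Two narrower questions remain open, both about core KBs in which temporalised roles
occur only in inclusions $\atl q\some R\sqsubseteq\bot$. Theorem~\ref{thm:upper}
uses the next-time operator, and Remark~\ref{rem:krom} uses Krom inclusions, so
neither settles this restriction of \TL{FP}{\core}. Moreover, the proof of
Theorem~\ref{thm:upper} needs large values of $q$, and we do not know whether this
restriction of \TL{FPX}{\core} is decidable when all cardinality constraints state
functionality.

\end{document}
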